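# A short proof of the Φ-Sobolev inequality for diffusions on complete manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Φ-Sobolev inequalities for diffusions in Chafaï's *Entropies, convexity, and functional inequalities* directly from the hypothesis $\Gamma_2\ge\rho\Gamma$, on any complete manifold and for all smooth functions. The proof uses no prior gradient estimate, no Bochner formula and no self-improvement of the curvature condition. It keeps a quadratic term that is usually discarded from the Bakry–Émery computation. This term absorbs the error made by cutting off at infinity.

## 1. The theorem and its known proofs

Let $M$ be a connected complete Riemannian manifold. Let $\mu=e^U\mathrm{vol}$ with $U$ smooth, and let $L=\Delta+\nabla U\cdot\nabla$. Put
$$\Gamma(f,g)=\nabla f\cdot\nabla g,\qquad \Gamma(f)=\Gamma(f,f),\qquad \Gamma_2(f)=\tfrac12L\Gamma(f)-\Gamma(f,Lf).$$
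Every symmetric elliptic diffusion operator with smooth coefficients has this form in the metric defined by its carré du champ. As in [C], $(X_t)_{t\ge0}$ is the diffusion process on $M$ generated by $L$, and $P_t$ is its Markov semigroup.

Let $\Phi$ be continuous and convex on an interval $I$, and smooth on its interior $I^\circ$. Chafaï's hypothesis is

**(H1)** $\ (r,s)\mapsto\Phi''(r)s^2$ is convex on $I^\circ\times I^\circ$.

For a probability measure $\nu$ and a smooth $\nu$-integrable function $f:M\to I$, write
$$\mathrm{Ent}^\Phi_\nu(f)=\nu(\Phi(f))-\Phi(\nu(f)),\qquad \mathcal E(f)=\Phi''(f)\,\Gamma(f).$$
We set $\mathcal E(f)=0$ where $f$ equals an endpoint of $I$.

The main theorem of [C] is its "Φ-Sobolev inequality for diffusions", in Section 2 of that paper.

**Theorem 1.** *Assume (H1). Assume that, for some $\rho\in\mathbb R$, we have $\Gamma_2(g)\ge\rho\,\Gamma(g)$ for all smooth $g$. Then for all $t>0$ and $x\in M$,*
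$$\mathrm{Ent}^\Phi_{P_t(x,\cdot)}(f)\le c(t)\,P_t\mathcal E(f)(x),\qquad c(t)=\int_0^te^{-2\rho s}\,ds.\tag{1}$$
*If $\rho>0$, $\mu$ is a probability measure and $P_t$ is $L^2$-ergodic, then*
$$\mathrm{Ent}^\Phi_\mu(f)\le\frac1{2\rho}\,\mu(\mathcal E(f)).\tag{2}$$
*Each inequality holds for every smooth $f:M\to I$ that is integrable for the measure concerned.*

In [C] one assumes $\rho\ge0$. For $\rho\neq0$ the constant is $c(t)=(1-e^{-2\rho t})/(2\rho)$, and for $\rho=0$ it is $t$. The value $t/2$ printed in [C] is a misprint, as $L=d^2/dx^2$, $f(x)=x$, $\Phi(s)=s^2$ shows.

### Previous proofs

The inequalities go back to Bakry and Émery [BE], and Chafaï credits this version to Hu [H]. The simplest arguments I know are the following two.

**Through the strong gradient bound** ([C]; [BGL, §7.6]). One combines Jensen's inequality in two variables with Bakry's estimate
$$\sqrt{\Gamma(P_tf)}\le e^{-\rho t}P_t\sqrt{\Gamma(f)}.$$
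The deduction is short, and the work lies in the estimate ([B]; [BGL, §3.2]). To prove it, one first improves the curvature hypothesis to
$$\Gamma(\Gamma(f))\le4\Gamma(f)\big(\Gamma_2(f)-\rho\Gamma(f)\big),$$
using Bochner's formula or a multivariate chain rule for $\Gamma_2$. One then derives a differential inequality for a regularisation of $\sqrt{\Gamma(P_tf)}$ and controls the behaviour at infinity by cutoffs.

**By differentiating twice** (Bolley and Gentil [BG], on $\mathbb R^n$, following [BE]). One differentiates $s\mapsto P_s\Phi(P_{t-s}f)$ twice and discards a nonnegative term. On a compact manifold this is a complete proof. On a noncompact one, differentiating under $P_s$ presupposes control of the derivatives of $P_tf$ at infinity. This control is normally assumed, or obtained from gradient bounds proved beforehand. Section 3 shows that it is a real issue.

Other treatments, such as [AMTU] and the recent [LZ], concern stationary inequalities on $\mathbb R^n$.

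### What is new

The discarded term is a multiple of $\mathcal E(P_tf)^2$. After an arbitrarily small perturbation, its coefficient is bounded below by a positive constant. The term then controls the behaviour at infinity, given only that $P_tf$ has finite energy.

The proof thus consists of one identity, one cutoff estimate and an integration in time. Compared with the first route, it removes the improved curvature inequality, the square root, the strong gradient bound and the two-variable Jensen inequality. Compared with the second, it removes the separate theory needed to justify the computation. The curvature hypothesis is used once, in the form in which it is stated.

Identity (4) below is the pointwise form of the computation in [BE, BG]. Using superlinear absorption in place of conditions at infinity is an idea from semilinear equations; see Brezis [Br]. Producing a quadratic term by a change of unknown is familiar from Bernstein's method. To my knowledge, their combination into a proof of Theorem 1 is new.

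Section 4 gives an independent complement concerning the Brownian path-space results of [C]. The jump-process results of [C], which are stated under a different hypothesis, are not treated here.

## 2. Proof of Theorem 1

### Standard facts

Besides integration by parts and Itô's formula, we use three facts, none of which involves curvature.

- **(F1)** For $g\in C_c^\infty(M)$, the function $P_tg$ is smooth on $[0,\infty)\times M$ and solves $\partial_tP_tg=LP_tg$.
- **(F2)** For such $g$, $\int\Gamma(P_tg)\,d\mu\le\int\Gamma(g)\,d\mu$.
- **(F3)** There are $\chi_n\in C_c^\infty(M)$ with $0\le\chi_n\le1$, $\chi_n\to1$ pointwise and $\Gamma(\chi_n)\le1/n$.

The first two hold on every weighted manifold, by the spectral theorem and local elliptic regularity [G, Chs. 4 and 7]. The third expresses completeness [BGL, §3.2].

Write $\square=L-\partial_t$. The product rule, the chain rule and the definition of $\Gamma_2$ read
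$$\begin{aligned}
\square(ab)&=a\,\square b+b\,\square a+2\Gamma(a,b),\\
\square\,\theta(a)&=\theta'(a)\,\square a+\theta''(a)\Gamma(a),\\
\square\,\Gamma(a)&=2\Gamma_2(a)+2\Gamma(a,\square a).
\end{aligned}\tag{3}$$

The Hessian determinant in (H1) gives $\Phi''\Phi''''\ge2(\Phi''')^2$. Hence $1/\Phi''$ is concave on each component of $\{\Phi''>0\}$. A concave function cannot tend to $+\infty$ at a finite point, so such a component is all of $I^\circ$. The theorem is trivial for affine $\Phi$. We may therefore assume that **$1/\Phi''$ is positive and concave on $I^\circ$.**

### The cutoff estimate

**Lemma.** *Let $w$ be smooth on $[0,T]\times M$, with $w(0,\cdot)\le0$ and $w_+\in L^1(dt\otimes\mu)$. If $\square w\ge\delta w_+^2$ for some $\delta>0$, then $w\le0$.*

*Proof.* Put $y=w_+$ and $\chi=\chi_n$. Multiply $\partial_tw\le Lw-\delta y^2$ by the compactly supported Lipschitz function $\chi^4y$ and integrate by parts:
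$$\begin{aligned}
\frac12\frac d{dt}\int\chi^4y^2\,d\mu
&\le\int\Big(-\chi^4\Gamma(y)-4\chi^3y\,\Gamma(\chi,y)-\delta\chi^4y^3\Big)d\mu\\
&\le\int y\,\Big(4\Gamma(\chi)\,\chi^2y-\delta(\chi^2y)^2\Big)d\mu\\
&\le\frac4\delta\int\Gamma(\chi)^2\,y\,d\mu .
\end{aligned}$$
The second line uses $|\chi^2\nabla y+2\chi y\nabla\chi|^2\ge0$. The third uses $4Az-\delta z^2\le4A^2/\delta$. Integrating in time gives
$$\int\chi_n^4\,y(t,\cdot)^2\,d\mu\le\frac{8}{\delta n^2}\,\|y\|_{L^1(dt\otimes\mu)}.$$
Let $n\to\infty$. Fatou's lemma and continuity give $y=0$. ∎

### The main argument

Suppose first that $f$ takes its values in a compact interval $K\subset I^\circ$, and that $f-a\in C_c^\infty(M)$ for some $a\in K$. Then $u=P_tf$ takes its values in $K$, and $\square u=0$. For small $\varepsilon>0$, the function
$$h(s)=\frac1{\Phi''(s)}-\frac\varepsilon2s^2$$
satisfies $h>0$ and $h''\le-\varepsilon$ on $K$. Below, $h,h',h''$ are evaluated at $u$.

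**Step 1: the identity.** Put
$$v=\int_a^u\frac{ds}{h(s)},\qquad q=\Gamma(v),\qquad J=hq=\frac{\Gamma(u)}{h}.$$
Since $\nabla u=h\nabla v$, the rules (3) give $\square v=-h'q$, and then
$$\square q=2\Gamma_2(v)-2h'\Gamma(v,q)-2hh''q^2,\qquad
\square h=h^2h''q,\qquad \Gamma(h,q)=hh'\Gamma(v,q).$$
In $\square J=h\,\square q+q\,\square h+2\Gamma(h,q)$, the terms containing $\Gamma(v,q)$ cancel. Using $\Gamma_2(v)\ge\rho q$, we obtain
$$\square J=2h\,\Gamma_2(v)-h''J^2\ \ge\ 2\rho J+\varepsilon J^2.\tag{4}$$

**Step 2: comparison.** Let $J_0=J(0,\cdot)$, a nonnegative function in $C_c^\infty(M)$, and put
$$w=e^{2\rho t}J-P_tJ_0 .$$
Then $w(0,\cdot)=0$ and $w_+\le e^{2\rho t}J$. By (F2), $w_+$ is integrable on $[0,T]\times M$ for every $T$. By (4),
$$\square w\ge\varepsilon e^{2\rho t}J^2\ge\varepsilon e^{-2|\rho|T}w_+^2\qquad\text{on }[0,T]\times M.$$
The Lemma gives $w\le0$. As $\varepsilon\to0$, $1/h$ tends to $\Phi''$ uniformly on $K$. Therefore
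$$\mathcal E(P_tf)\le e^{-2\rho t}P_t\mathcal E(f).\tag{5}$$

**Step 3: integration in time.** By (3), $\square\Phi(u)=\mathcal E(u)$. Itô's formula shows that
$$\Phi(P_{t-s}f)(X_s)-\int_0^s\mathcal E(P_{t-r}f)(X_r)\,dr,\qquad0\le s\le t,$$
is a local martingale. It is bounded by (5), so it is a martingale. Taking expectations and applying (5) again,
$$P_t\Phi(f)-\Phi(P_tf)=\int_0^tP_r\,\mathcal E(P_{t-r}f)\,dr\le c(t)\,P_t\mathcal E(f).$$
This is (1).

Under the hypotheses of (2), integrate against the invariant measure $\mu$:
$$\mu(\Phi(f))-\mu(\Phi(P_tf))\le\frac1{2\rho}\,\mu(\mathcal E(f)).$$
As $t\to\infty$, $P_tf\to\mu(f)$ in $L^2(\mu)$. Since $\Phi$ is Lipschitz on $K$, this gives (2).

### Passage to all smooth functions

It remains to remove the restrictions on $f$ by routine approximation. Write (1) or (2) as $\mathrm{Ent}^\Phi_\nu(f)\le C\nu(\mathcal E(f))$. We may assume $\nu(\mathcal E(f))<\infty$.

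**(a) Removing compact support.** Let $f$ take its values in a compact interval $K\subset I^\circ$, and fix $a\in K$. The inequality holds for $f_n=a+\chi_n(f-a)$. We have $f_n\to f$ and $\nabla f_n\to\nabla f$ pointwise. Since $\Phi''$ is bounded above and away from zero on $K$, we also have $\mathcal E(f_n)\le A(1+\mathcal E(f))$ for a constant $A$. Dominated convergence gives the inequality for $f$.

**(b) Removing compact range.** Let $K_n$ be compact intervals increasing to $I^\circ$. Extend $K_n$ at both ends, within $I^\circ$, by closed intervals so short that $\Phi''$ varies by a factor of at most $2$ on each. Choose a smooth $\theta_n:\mathbb R\to\mathbb R$ that is the identity on $K_n$, with $0\le\theta_n'\le1$ and with $\theta_n'=0$ outside the extended interval.

Part (a) applies to $f_n=\theta_n(f)$. For $a\in K_1$ we have, pointwise,
$$f_n\to f,\qquad|f_n-a|\le|f-a|,\qquad\mathcal E(f_n)\to\mathcal E(f),\qquad\mathcal E(f_n)\le2\mathcal E(f).$$
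Hence $\nu(f_n)\to\nu(f)$ and $\nu(\mathcal E(f_n))\to\nu(\mathcal E(f))$. Subtracting an affine function from $\Phi$ changes neither side of the inequality, so we may assume $\Phi\ge0$. Fatou's lemma then gives $\nu(\Phi(f))\le\liminf\nu(\Phi(f_n))$, and the inequality follows for $f$. This proves Theorem 1. ∎

## 3. The role of completeness

The Riemannian structure entered only through (F1)–(F3) and the calculus rules. The same proof therefore works for any symmetric diffusion with these properties, elliptic or not.

A condition such as (F3) cannot be dropped. Lift the planar Ornstein–Uhlenbeck process to the double cover of $\mathbb R^2\setminus\{0\}$, with polar coordinates $r>0$ and $\varphi\in\mathbb R/4\pi\mathbb Z$. The process never hits the origin, so the lift is defined for all time. It is symmetric for the probability measure $\mu\propto re^{-r^2/2}\,dr\,d\varphi$ and satisfies $\Gamma_2\ge\Gamma$. All pointwise computations above remain valid.

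However, the function $f=\sqrt r\cos(\varphi/2)$ has mean zero, and
$$\mathrm{Var}_\mu(f)=\tfrac12\mu(r)=\tfrac12\sqrt{\pi/2},\qquad\mu(\Gamma(f))=\tfrac14\mu(1/r)=\tfrac14\sqrt{\pi/2}.$$
So (2) fails for $\Phi(s)=s^2$. Completeness must therefore refer to the metric defined by $\Gamma$, and the formal differentiation alone does not prove the theorem. The Lemma supplies the required global argument.

## 4. Complement: the logarithmic case implies all the others

This section is not used in the proof of Theorem 1. Chafaï obtains Φ-Sobolev inequalities on Brownian path spaces by adapting the proofs of the corresponding logarithmic Sobolev inequalities. The following result, which I have not seen in the literature, makes such adaptations unnecessary.

Let $\nu$ be any probability measure. Let $\mathcal A$ be a class of measurable functions that is stable under $f\mapsto\theta(f)$ for smooth $\theta$ with compactly supported derivative. Let $\Gamma$ assign to each $f\in\mathcal A$ a nonnegative measurable function, with $\Gamma(\theta(f))=\theta'(f)^2\Gamma(f)$.

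**Theorem 2.** *Suppose that $\mathrm{Ent}_\nu^{s\log s}(g)\le C\nu(\Gamma(g)/g)$ for all positive $g\in\mathcal A$ that are bounded above and away from zero. Then $\mathrm{Ent}^\Phi_\nu(f)\le C\nu(\mathcal E(f))$, with the same constant, for every $\Phi$ satisfying (H1) and every integrable $I$-valued $f\in\mathcal A$.*

*Proof.* By (b) above, we may assume that $f$ takes its values in a compact interval $K\subset I^\circ$. Put $\sigma=(\Phi'')^{-1/2}$, so that $\sigma^2$ is concave. For $b\in K$ define
$$\kappa=2\sigma'(b),\qquad S(x)=\int_b^x\frac{dr}{\sigma(r)},\qquad Y=S+\frac\kappa4S^2,\qquad\lambda=1+\frac\kappa2S.$$
Direct computation gives
$$1+\kappa Y=\lambda^2,\qquad Y'=\lambda/\sigma,\qquad Y''(b)=0,\qquad(\sigma^3Y'')'=-\tfrac12\lambda\,(\sigma^2)''.$$
On the component of $\{\lambda>0\}$ containing $b$, the function $Y'$ is therefore nonincreasing to the left of $b$ and nondecreasing to the right. In particular $\lambda\ge\sigma/\sigma(b)$ there. So $\lambda$ cannot reach zero, and this component is all of $K$.

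Define $\Lambda$ by $\Lambda(0)=\Lambda'(0)=0$ and $\Lambda''(y)=1/(1+\kappa y)$. Then $\Lambda''(Y)Y'^2=\Phi''$, whence
$$(\Lambda\circ Y)'(x)=\int_b^x\frac{Y'(x)}{Y'(r)}\,\Phi''(r)\,dr .$$
The ratio in the integrand is at least $1$. Integrating from $b$, in either direction, gives
$$\Lambda(Y(x))\ge\Phi(x)-\Phi(b)-\Phi'(b)(x-b)\qquad(x\in K).\tag{6}$$

The function $Y$ is increasing and vanishes at $b$. Thus $\nu(Y(f))$, which is continuous in $b$, is nonnegative for $b=\min K$ and nonpositive for $b=\max K$. Choose $b$ so that it vanishes. Convexity of $\Phi$, (6) and the hypothesis then give
$$\mathrm{Ent}^\Phi_\nu(f)\le\nu\big(\Lambda(Y(f))\big)=\mathrm{Ent}^\Lambda_\nu(Y(f))\le C\,\nu\!\left(\frac{\Gamma(Y(f))}{1+\kappa Y(f)}\right)=C\,\nu(\mathcal E(f)).$$
For $\kappa\ne0$, the second inequality is the hypothesis for $g=1+\kappa Y(f)$, divided by $\kappa^2$. For $\kappa=0$, apply the hypothesis to $g=1+\eta Y(f)$, divide by $\eta^2$ and let $\eta\to0$. ∎

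For example, consider Brownian paths over $[0,1]$ on a complete manifold with $|\mathrm{Ric}|\le R$. Capitaine, Hsu and Ledoux [CHL] prove the hypothesis of Theorem 2 with $C=e^R/2$, where $\Gamma(F)$ is the squared Cameron–Martin norm of the Malliavin gradient of $F$. Theorem 2 turns this into the two path-space theorems of [C, §4], with the constants stated there.
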